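# NC-SMOOTH THICKENINGS OF ALGEBRAIC SURFACES

Claude

*Autonomous unpublished manuscript*

**Contents**

1. NC-connections.
2. The signature obstruction.
3. Non-uniruled surfaces.
4. Existence of thickenings.
5. Non-uniqueness and an example.

The formal neighborhood of a point on a smooth variety is described by a free commutative algebra. Kapranov [K1] proposed to equip a smooth variety $M$ with a sheaf of associative algebras which abelianizes to $\mathcal O_M$, is complete with respect to commutators, and is described at each point by a free associative algebra. Such a sheaf is called an NC-smooth thickening of $M$. The basic theorem of the subject ([K1], Theorem 1.6.1) says that a smooth *affine* variety has a thickening, unique up to isomorphism. The isomorphism is not canonical, so the gluing of local thickenings meets an infinite sequence of obstructions in the second cohomology of $M$.

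On projective varieties, thickenings have been found by exploiting special geometry. Grassmannians and flag varieties are treated in [K1]. Polishchuk and Tu [PT] gave a construction of Fedosov type, which applies to varieties with a torsion-free algebraic connection and to Kähler manifolds of constant holomorphic sectional curvature. Orem [O] expressed the problem as a reduction of structure group. Dyer and Polishchuk [DP] constructed the weaker structure of an algebroid on moduli spaces of bundles, and stressed how few thickenings are known. In dimension two these methods reach the plane, products of curves, abelian and bielliptic surfaces, and ball quotients. They do not reach K3 surfaces, or surfaces of general type without a special structure.

The purpose of this paper is to remove the affineness hypothesis in dimension two. We prove (Theorem 4.4.1) that

*every smooth complex algebraic surface has an NC-smooth thickening.*

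The proof shows what becomes of the obstructions. On a projective surface, first order thickenings are classified by a class $\beta\in H^{1,1}(M)$, normalized in (1.3). If such a thickening extends to an NC-smooth one, then
$$\beta^2=\tau(M),$$
where $\tau(M)$ is the signature. *For every non-uniruled surface this single equation is also sufficient* (Theorem 3.1.1). Thus the standard first order thickening, for which $\beta=0$, does not extend on a K3 surface, while all those with $\beta^2=-16$ do. On uniruled surfaces the equation is not sufficient in general (Proposition 5.2.1), and there we prove existence without determining all the admissible classes. We do not treat higher dimensions.

Here is the plan. Section 1 translates the problem into a recursive system of equations on Dolbeault forms, using the NC-connections of [PT]. In Section 2 we compute the first obstruction, and use a noncommutative divergence to confine the later ones to smaller bundles. Section 3 solves the system on non-uniruled surfaces. For most of them the smaller bundles have no second cohomology. For K3 surfaces infinitely many obstruction groups are nonzero, and the obstructions themselves vanish by Hodge theory. Section 4 treats blow-ups, ruled surfaces and non-complete surfaces, and finishes the proof of existence. In Section 5 we show that uniqueness fails on every projective surface, and give the uniruled example.

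## §1. NC-connections.

**(1.1) Thickenings.** We work over $\mathbf C$. A surface is a smooth connected separated scheme $M$ of finite type and dimension 2. We write $\Omega, T, K$ for its cotangent, tangent and canonical bundles. In §§1–3 the surface is projective, and $\tau(M)=(c_1^2-2c_2)/3$.

We follow the terminology of [K1]. For an associative algebra $P$, the ideal $F^dP$ is spanned by the expressions containing $d$ commutator brackets. Let $\mathcal N$ be the category of algebras in which some $F^d$ vanishes. A central extension is a surjection whose kernel is central and has square zero. An algebra $P$ is NC-smooth if it is complete for $F^\bullet$, the quotients $P/F^{d+1}P$ are finitely generated, and homomorphisms from $P$ lift along central extensions in $\mathcal N$. These quotients are then $d$-smooth.

An NC-smooth (resp. $d$-smooth) thickening $X$ of $M$ is a sheaf of algebras $\mathcal O_X$, locally given by such an algebra, together with an identification $\mathcal O_X/F^1=\mathcal O_M$. Isomorphisms of thickenings respect this identification. The 1-smooth thickening underlying $X$ is denoted $X^{\le 1}$.

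**(1.2) Derivations of the free algebra.** Let $V$ have basis $y^1,y^2$. Put
$$\mathbf T=\prod_{n\ge0}V^{\otimes n},\qquad \mathbf S=\prod_{n\ge 0}S^nV,\qquad \omega=y^1y^2-y^2y^1 .$$
We regard $\mathfrak g_n=\operatorname{Hom}(V,V^{\otimes n})$ as a space of derivations of $\mathbf T$, so that $[\mathfrak g_m,\mathfrak g_n]\subset\mathfrak g_{m+n-1}$. Put $\mathfrak g=\prod_{n\ge0}\mathfrak g_n$. A bar denotes the image of an element in $\mathbf S$, or the induced derivation of $\mathbf S$. Repeated indices are summed, and $e^i_j$ is the Kronecker symbol.

Write $dz^i$ for the copy of $y^i$ in $\Lambda^\bullet V$. Let $\delta$ be the odd $\Lambda^\bullet V$-linear derivation of $\Lambda^\bullet V\otimes \mathbf T$ with $\delta y^i=-dz^i$. It also acts on $\Lambda^\bullet V\otimes\mathbf S$, and by the commutator on $\Lambda^\bullet V\otimes\mathfrak g$. Set
$$U_n=\operatorname{Ker}(\delta|_{V^{\otimes n}}),\qquad \mathfrak u_n=\operatorname{Hom}(V,U_n).$$
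Part (a) of the next lemma is in [PT], §2.3.

**(1.2.1) Lemma.** *(a) All three complexes are exact in positive exterior degree. In degree zero the kernels of $\delta$ on $\mathbf T,\mathbf S,\mathfrak g$ are $\prod U_n$, $\mathbf C$, $\prod\mathfrak u_n$. The algebra $\bigoplus U_n$ is generated by the Lie monomials of length $\ge2$.*

*(b) For $n\ge2$ there are isomorphisms of $GL(V)$-modules $U_n\simeq\Lambda^2V\otimes V^{\otimes(n-2)}$ and $\mathfrak u_n\simeq V^{\otimes(n-1)}$.*

*Proof:* Let $U$ be the subalgebra generated by the Lie monomials of length $\ge2$. It is killed by $\delta$. By the Poincaré–Birkhoff–Witt theorem, symmetrization and multiplication identify $U\otimes S(V)$ with the tensor algebra, and $\delta$ becomes the de Rham differential of $S(V)$, up to sign. A derivation is determined by its values on $V$, so the complex for $\mathfrak g$ is the one for $\mathbf T$ tensored with $V^*$. This gives (a). It also gives the identity of characters
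$$\sum_n [U_n]t^n=\frac{1-[V]t+[\Lambda^2V]t^2}{1-[V]t}=1+\frac{[\Lambda^2V]\,t^2}{1-[V]t}.$$
Since $V^*\otimes\Lambda^2V\simeq V$, part (b) follows. ∎

In particular $\mathfrak g_2=\operatorname{Hom}(V,S^2V)\oplus\mathfrak u_2$, and $\mathfrak u_2$ consists of the inner derivations $\operatorname{ad}(b)$, $b\in V$.

Taking the fibers of $\Omega$ for $V$, we turn every $GL(V)$-module into a holomorphic bundle on $M$, denoted by the same letter. In local coordinates, $y^i$ is the differential of $z^i$ viewed as a generator of $\mathbf T$. We write $A^{p,q}(E)$ for the smooth $(p,q)$-forms with values in $E$. Products and brackets of forms obey the sign rule.

**(1.3) The class of a thickening.** An NC-smooth thickening $X$ has jet bundles $J^r_X$, with fibers $\mathcal O_X/\mathfrak m_x^{r+1}$. They are bundles of algebras locally isomorphic to $\bigoplus_{n\le r}\Omega^{\otimes n}$, see [K1], (1.5.2) and (4.4.1). A $C^\infty$ splitting of $\mathfrak m\to\mathfrak m/\mathfrak m^2=\Omega$ makes this isomorphism global. The Dolbeault operator of $J^r_X$ then becomes $\bar\partial+\Gamma_2+\dots+\Gamma_r$ with $\Gamma_n\in A^{0,1}(\mathfrak g_n)$. Its square vanishes, so the forms
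$$\Phi_n=\bar\partial\Gamma_n+\tfrac12\sum_{i+j=n+1}[\Gamma_i,\Gamma_j]\tag{1.3.1}$$
are zero for $2\le n\le r$.

The class $\alpha_X=[\Gamma_2]\in H^1(M,\mathfrak g_2)$ is the NC-Atiyah class. By changing the splitting we can make $\Gamma_2$ equal to any representative of it. The class depends only on $X^{\le1}$ and is defined for every 1-smooth thickening. We use the following facts from [K1], (4.5.1) and (4.5.2).

* The symmetric part of $\alpha_X$ is the class of the commutative jet bundle $J^2_M$.
* The antisymmetric part gives a bijection from the isomorphism classes of 1-smooth thickenings to $H^1(M,\mathfrak u_2)$. The standard thickening corresponds to $0$.

To a form $b=b_py^p\in A^{0,1}(\Omega)$ we always associate the $(1,1)$-form $B=dz^p\wedge b_p$.

**(1.3.2) Definition.** *If the antisymmetric part of $\alpha_X$ is represented by $\operatorname{ad}(b)$, the class of $X$ is*
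$$\beta(X)=\frac{\sqrt{-1}}{\pi}\,[B]\in H^{1,1}(M).$$

So $\beta$ classifies the 1-smooth thickenings of $M$.

**(1.4) Flat connections.** Fix a Kähler metric. Let $\nabla'+\bar\partial$ be its connection, and $\Theta\in A^{1,1}(\mathfrak g_1)$ the curvature of $\Omega$. Equivariant maps of $GL(V)$-modules give parallel maps of bundles. The operator $\delta$ maps $(p,q)$-forms to $(p+1,q)$-forms. Put $D'=\delta+\nabla'$. The Kähler condition and the Bianchi identities give
$$D'^2=0,\qquad D'\bar\partial+\bar\partial D'=\Theta,\qquad \delta\Theta=\nabla'\Theta=\bar\partial\Theta=0 .$$
Let $\Gamma=\sum_{n\ge2}\Gamma_n$ with $\Gamma_n\in A^{0,1}(\mathfrak g_n)$. The derivation $\mathcal D=D'+\bar\partial+\Gamma$ of the algebra of $\mathbf T$-valued forms has square zero if and only if
$$\delta\Gamma_2=-\Theta,\qquad \delta\Gamma_n=-\nabla'\Gamma_{n-1}\quad(n\ge3),\tag{1.4.1}$$
$$\Phi_n=0\quad(n\ge2).\tag{1.4.2}$$

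We need two theorems of Polishchuk and Tu ([PT], §1.3). First, if $\mathcal D^2=0$, then the sheaf of sections of $\mathbf T$ killed by $\mathcal D$ is an analytic NC-smooth thickening of $M$. (Their sign of $\delta$ is obtained from ours by conjugating with $y^i\mapsto-y^i$.) Second, on a smooth projective variety, analytification is an equivalence between algebraic and analytic NC-smooth thickenings.

**(1.4.3) Proposition.** *A solution of (1.4.1) and (1.4.2) gives an NC-smooth thickening $X$ of $M$ with $\alpha_X=[\Gamma_2]$.*

*Proof:* The two theorems provide $X$. A local section of $\mathcal O_X$ lifting a function $f$ is a flat section of $\mathbf T$, and so has the form $f+\partial f+\cdots$. Evaluation at $x$ therefore maps $\mathcal O_X/\mathfrak m_x^3$ onto $\bigoplus_{n\le2}\Omega_x^{\otimes n}$, and this map is bijective by a count of dimensions. The jets of sections of $\mathcal O_X$ span $J^2_X$ and are killed by $\bar\partial+\Gamma$. Hence $\bar\partial+\Gamma_2$ is the Dolbeault operator of $J^2_X$. ∎

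The first equation in (1.4.1) has a unique symmetric solution $R$. In coordinates,
$$R(y^i)=r^i_{jk}\,y^jy^k,\qquad r^i_{jk}=r^i_{kj},\qquad \Theta(y^i)=2\,dz^j\wedge r^i_{jk}\,y^k .\tag{1.4.4}$$
Since $\delta$ is injective on symmetric tensors, $\bar\partial R=0$. The general solution is $\Gamma_2=R+\operatorname{ad}(b)$, and $\Phi_2=0$ means $\bar\partial b=0$.

**(1.4.5) Lemma.** *Let $n\ge 3$, and suppose $\Gamma_2,\dots,\Gamma_{n-1}$ satisfy (1.4.1) and (1.4.2). Then (1.4.1) has a solution $\Gamma_n$, unique up to $A^{0,1}(\mathfrak u_n)$. One solution is $h(\nabla'\Gamma_{n-1})$, where $h:\Omega\otimes\mathfrak g_{n-1}\to\mathfrak g_n$ is a parallel bundle map. For every solution, $\Phi_n\in A^{0,2}(\mathfrak u_n)$.*

*Proof:* We have $\delta\nabla'\Gamma_{n-1}=-\nabla'\delta\Gamma_{n-1}=0$, because $\nabla'\Theta=0$ and $\nabla'^2=0$. Lemma 1.2.1 gives the solution, and $h$ comes from an equivariant splitting of $\delta$. Continuing in the same way, we get a full series with $D'\Gamma=-\Theta$. For $\Phi=\bar\partial\Gamma+\frac12[\Gamma,\Gamma]$ we find
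$$D'\Phi=\bar\partial\Theta+[\Theta,\Gamma]-[\Theta,\Gamma]=0 .$$
So $\delta\Phi_n=-\nabla'\Phi_{n-1}=0$. ∎

Every $(0,2)$-form on a surface is $\bar\partial$-closed. The obstruction to making $\Phi_n$ zero by a choice of $\Gamma_n$ is thus its class in $H^2(M,\mathfrak u_n)$.

**(1.5) The commutative quotient.** We recall the classical counterpart of this construction, cf. [K2]. By Lemma 1.2.1(a), a $D'$-closed $(0,q)$-form with values in $\mathbf S$ and with no constant term is zero: its lowest component is killed by $\delta$. The same holds for derivations of $\mathbf S$. It follows that $\bar\Gamma$ is the same for all solutions of (1.4.1), and that $\bar\Phi=0$. So $D'+\bar\partial+\bar\Gamma$ has square zero on $\mathbf S$-valued forms.

Each function $f$ is the constant term of a unique $D'$-closed section of $\mathbf S$. If $f$ is holomorphic, this section is killed by $\bar\partial+\bar\Gamma$, by the remark just made. Thus $(\mathbf S,\bar\partial+\bar\Gamma)$ is the jet bundle of $M$. In particular, for every thickening $X$ the class $\alpha_X$ is represented by a form $R+\operatorname{ad}(b)$.

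## §2. The signature obstruction.

**(2.1) A contraction.** For $\xi\in\mathfrak g_3$ with $\xi(y^i)=\xi^i_{pqr}y^py^qy^r$, put
$$\operatorname{con}(\xi)=(\xi^i_{12i}-\xi^i_{21i})\,dz^1\wedge dz^2 .$$
This is an equivariant map $\mathfrak g_3\to\Lambda^2V$, and $\operatorname{con}(\operatorname{ad}\omega)=6\,dz^1\wedge dz^2$.

**(2.1.1) Proposition.** *Let $\Gamma_2=R+\operatorname{ad}(b)$ with $\bar\partial b=0$, and let $\beta=\frac{\sqrt{-1}}{\pi}[B]$. Then*
$$\int_M\operatorname{con}\big(\tfrac12[\Gamma_2,\Gamma_2]\big)=3\pi^2\big(\beta^2-\tau(M)\big).$$

*Proof:* We have $\Gamma_2(y^i)=a^i_{jk}y^jy^k$ with $a^i_{jk}=r^i_{jk}+b_je^i_k-e^i_jb_k$. All these coefficients are 1-forms, and so anticommute. The derivation $\xi=\frac12[\Gamma_2,\Gamma_2]$ has components
$$\xi^i_{pqr}=-(a^i_{jr}a^j_{pq}+a^i_{pj}a^j_{qr}).$$
Let $a_p$ and $r_p$ be the matrices $(a^i_{pj})$ and $(r^i_{pj})$, and let $t_p=\operatorname{tr}r_p$. Then $\operatorname{tr}a_p=t_p+b_p$, and
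$$\xi^i_{21i}-\xi^i_{12i}=(t_j+b_j)(a^j_{12}-a^j_{21})+2\operatorname{tr}(a_1a_2).$$
Expanding, and using the symmetry of $r$, we find
$$(t_j+b_j)(a^j_{12}-a^j_{21})=-2(t_1b_2-t_2b_1)-4b_1b_2,$$
$$\operatorname{tr}(a_1a_2)=\operatorname{tr}(r_1r_2)+(t_1b_2-t_2b_1)-b_1b_2 .$$
The mixed terms cancel. By (1.4.4),
$$\operatorname{con}(\xi)=\big(6b_1b_2-2\operatorname{tr}(r_1r_2)\big)\,dz^1\wedge dz^2=\tfrac14\operatorname{tr}\Theta^2-3B^2 .$$
Finally, $\int\operatorname{tr}\Theta^2=-4\pi^2(c_1^2-2c_2)=-12\pi^2\tau(M)$ and $\int B^2=-\pi^2\beta^2$. ∎

**(2.1.2) Corollary.** *Every NC-smooth thickening $X$ of a projective surface satisfies $\beta(X)^2=\tau(M)$.*

*Proof:* The equation $\Phi_3=0$ for $J^3_X$ shows that $[\Gamma_2,\Gamma_2]$ is $\bar\partial$-exact. ∎

**(2.1.3) Remark.** This is a trace of the anti-associativity condition of [K1], (4.5.3). If $\beta=2c_1(\mathcal L)-c_1(K)$ for a line bundle $\mathcal L$, the Riemann–Roch formula turns the equation into $\chi(\mathcal L)=0$. Compare the role of cohomologically trivial line bundles in the work of Pragacz, Srinivas and Pati [PSP] on resolving the diagonal of a surface.

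**(2.2) The divergence.** Let $\mathbf S^e=\mathbf S\widehat\otimes\mathbf S$, with the diagonal action of $\mathfrak g$. For a monomial $w$ put
$$\partial_jw=\sum_{w=w'y^jw''}\bar w'\otimes\bar w''\in\mathbf S^e .$$
For $\xi\in\mathfrak g$ put $\operatorname{Div}\xi=\partial_j(\xi y^j)$. This is a commutative quotient of the double divergence used in [AKKN]. With $\operatorname{div}$ denoting the usual divergence, define
$$\kappa(\xi)=\operatorname{Div}\xi-\tfrac12\big(\operatorname{div}\bar\xi\otimes1+1\otimes\operatorname{div}\bar\xi\big).$$
The map $\kappa$ is $GL(V)$-equivariant and sends $\mathfrak g_n$ to elements of degree $n-1$. Let $\mathfrak v_n=\mathfrak u_n\cap\operatorname{Ker}\kappa$.

**(2.2.1) Lemma.** *(a) We have $\kappa([\xi,\eta])=\xi\kappa(\eta)-\eta\kappa(\xi)$.*

*(b) The map $\kappa$ vanishes on $\mathfrak g_0$, $\mathfrak g_1$ and $\operatorname{Hom}(V,S^2V)$. For $b\in V$ we have $\kappa(\operatorname{ad}b)=b\otimes1-1\otimes b$. Also $\kappa\delta=\delta\kappa$.*

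*(c) For $n\ge2$, $\kappa$ maps $\mathfrak u_n$ onto the space of $\delta$-closed elements of degree $n-1$ in $\mathbf S^e$.*

*(d) For $n\ge3$, $\mathfrak v_n$ is a direct sum of modules $S^aV\otimes(\Lambda^2V)^{\otimes(k+1)}$ with $a,k\ge0$ and $a+2k=n-3$. Moreover, $\mathfrak v_3=\mathbf C\cdot\operatorname{ad}\omega$.*

*Proof:* (a) The map $w\mapsto(\partial_1w,\partial_2w)$ is the universal continuous derivation from $\mathbf T$ to an $\mathbf S$-bimodule. So $\mathfrak g$ acts by Lie derivatives on its target, a free $\mathbf S^e$-module of rank 2. The matrix of $\xi$ on the standard basis is $(\partial_j\xi(y^i))$. Hence $\xi$ multiplies the generator of the second exterior power by $\operatorname{Div}\xi$. This proves the identity for $\operatorname{Div}$, and it is standard for $\operatorname{div}$.

(b) The values follow from the definition. The last assertion follows from (a), since $\delta$ is a 1-form with values in $\mathfrak g_0$.

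(c) The $\delta$-closed elements are the series in $\eta^i=y^i\otimes1-1\otimes y^i$. Those of degree $n-1$ form the irreducible module $S^{n-1}V$, and by (b) this module contains $\kappa(\mathfrak u_n)$. The derivation $y^1\mapsto0$, $y^2\mapsto\operatorname{ad}(y^1)^{n-1}(y^2)$ lies in $\mathfrak u_n$, and its image is $(\eta^1)^{n-1}\neq0$.

(d) By (c) and Lemma 1.2.1(b), $\mathfrak v_n\simeq V^{\otimes(n-1)}/S^{n-1}V$. For $n=3$ this is the only copy of $\Lambda^2V$ in $\mathfrak u_3$, and $\operatorname{ad}\omega$ spans such a copy. ∎

**(2.3) Reduction of the obstructions.** We can now replace $\mathfrak u_n$ by $\mathfrak v_n$.

**(2.3.1) Proposition.** *Let $B$ be a closed $(1,1)$-form such that $\beta=\frac{\sqrt{-1}}{\pi}[B]$ satisfies $\beta^2=\tau(M)$. Put $\Gamma_2=R+\operatorname{ad}(b)$.*

*(a) The form $[\Gamma_2,\Gamma_2]$ is $\bar\partial$-exact.*

*(b) If $H^2(M,\mathfrak v_n)=0$ for all $n\ge4$, then $\Gamma_2$ extends to a solution of (1.4.1) and (1.4.2).*

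*Proof:* We first choose the value that $\kappa(\Gamma)$ is to take. We have $\delta b=-B$ and $\partial B=0$. As in Lemma 1.4.5, we can solve $\delta s_{n+1}=-\nabla's_n$ recursively, starting from $s_1=b$. This gives $s=\sum_{n\ge1}s_n\in A^{0,1}(\mathbf S)$ with $D's=-B$. By (1.5),
$$D'(\bar\partial+\bar\Gamma)s=-(\bar\partial+\bar\Gamma)D's=\bar\partial B=0,$$
and so $(\bar\partial+\bar\Gamma)s=0$. Since $B$ is a scalar form, $\sigma=s\otimes1-1\otimes s$ satisfies
$$D'\sigma=0,\qquad(\bar\partial+\bar\Gamma)\sigma=0 .$$
Let $\sigma_n$ be its component of degree $n$.

We construct the $\Gamma_n$ subject to the additional condition $\kappa(\Gamma_n)=\sigma_{n-1}$. It holds for $n=2$ by Lemma 2.2.1(b). Suppose $\Gamma_2,\dots,\Gamma_{n-1}$ have been found, and take any $\Gamma_n$ satisfying (1.4.1). Then
$$\delta\kappa(\Gamma_n)=-\nabla'\kappa(\Gamma_{n-1})=-\nabla'\sigma_{n-2}=\delta\sigma_{n-1}.$$
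By Lemma 2.2.1(c), we can add an element of $A^{0,1}(\mathfrak u_n)$ to $\Gamma_n$ so that $\kappa(\Gamma_n)=\sigma_{n-1}$. Now Lemma 2.2.1(a) gives
$$\kappa(\Phi_n)=\bar\partial\sigma_{n-1}+\sum_{i+j=n+1}\bar\Gamma_i\,\sigma_{j-1}=0 .$$
Together with Lemma 1.4.5, this shows that $\Phi_n\in A^{0,2}(\mathfrak v_n)$.

For $n=3$, the map $\operatorname{con}$ identifies $\mathfrak v_3$ with $K$, and $\int\operatorname{con}(\Phi_3)=0$ by Proposition 2.1.1. So the class of $\Phi_3$ in $H^2(M,\mathfrak v_3)$ is zero, which proves (a). Under the hypothesis of (b), the class of $\Phi_n$ is zero for $n\ge4$ as well. In each case we make $\Phi_n=0$ by adding an element of $A^{0,1}(\mathfrak v_n)$ to $\Gamma_n$. This preserves (1.4.1) and the value of $\kappa(\Gamma_n)$. ∎

## §3. Non-uniruled surfaces.

**(3.1) The extension theorem.** This section is occupied by the proof of the following.

**(3.1.1) Theorem.** *Let $M$ be a smooth projective surface which is not uniruled. A 1-smooth thickening $Y$ of $M$ extends to an NC-smooth thickening if and only if $\beta(Y)^2=\tau(M)$.*

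Necessity is Corollary 2.1.2. For sufficiency, fix $\beta$ with $\beta^2=\tau(M)$. We shall choose a Kähler metric and let $B$ be the harmonic form with $\frac{\sqrt{-1}}{\pi}[B]=\beta$. By (1.3) and Proposition 1.4.3, it is enough to extend $\Gamma_2=R+\operatorname{ad}(b)$ to a solution of (1.4.1) and (1.4.2).

We use a theorem of Jia, Lee and Zhong ([JLZ], Theorem 1.3): the tangent bundle of a non-uniruled smooth projective surface is pseudo-effective if and only if the surface is minimal and $c_2=0$. In particular, this conclusion holds if $H^0(M,S^aT)\ne0$ for some $a>0$.

**(3.1.2) Lemma.** *At least one of the following holds:*

*(i) $H^2(M,\mathfrak v_n)=0$ for all $n\ge4$.*

*(ii) $K$ is a torsion line bundle.*

*(iii) $M$ is minimal, of Kodaira dimension 1, and $c_2(M)=0$.*

*Proof:* Suppose (i) fails. By Lemma 2.2.1(d) and Serre duality, there is a nonzero section $u$ of $S^aT\otimes K^{-k}$ with $a,k\ge0$ and $(a,k)\ne(0,0)$. As $M$ is not uniruled, some $K^m$ with $m>0$ has a nonzero section $\theta$.

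If $a=0$, then both $K^{km}$ and $K^{-km}$ have sections, and (ii) holds. If $a>0$, then $u^m\theta^k$ is a nonzero section of $S^{am}T$, so $M$ is minimal with $c_2=0$. Surfaces of general type have $c_2>0$, and minimal surfaces of Kodaira dimension 0 satisfy (ii). This leaves (iii). ∎

In case (i) the theorem follows from Proposition 2.3.1(b). This covers all surfaces of general type.

**(3.2) Surfaces with torsion canonical bundle.** In case (ii) we take a Ricci-flat Kähler metric, which exists by Yau's theorem [Y]. The argument is modeled on the unobstructedness theorems of Tian and Todorov [Ti] [To], and of Verbitsky [V] for hyperholomorphic bundles. The additional point is that it is compatible with the recursion (1.4.1).

For a bundle $E$ associated with a finite-dimensional $GL(V)$-module, put
$$\mathcal Z(E)=\operatorname{Ker}\big(\bar\partial^*|_{A^{0,1}(E)}\big),\qquad \mathcal C(E)=\bar\partial^*A^{0,2}(E)\subset\mathcal Z(E).$$
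Parallel bundle maps respect these spaces.

**(3.2.1) Lemma.** *(a) The operator $\nabla'$, viewed as a map $A^{0,1}(E)\to A^{0,1}(\Omega\otimes E)$, sends $\mathcal Z(E)$ to $\mathcal C(\Omega\otimes E)$.*

*(b) If $a\in\mathcal Z(E)$ and $a'\in\mathcal C(E')$, then $a\wedge a'\in A^{0,2}(E\otimes E')$ is $\bar\partial$-exact.*

*(c) The form $\Gamma_2=R+\operatorname{ad}(b)$ lies in $\mathcal Z(\mathfrak g_2)$.*

*Proof:* Raise the antiholomorphic indices with the metric. Then $(0,1)$-forms become vector fields $a^p$, and $(0,2)$-forms become bivector fields $\psi^{pq}$. Up to nonzero constants, $\bar\partial^*$ sends these to $\nabla_pa^p$ and $\nabla_p\psi^{pq}$.

(a) If $\nabla_pa^p=0$, then $\nabla_ja^q=\nabla_p(e^p_ja^q-e^q_ja^p)$. The expression in parentheses is antisymmetric in $p,q$.

(b) Write $a'^q=\nabla_p\psi^{pq}$. Since the dimension is 2,
$$a^1\otimes a'^2-a^2\otimes a'^1=a^1\otimes\nabla_1\psi^{12}+a^2\otimes\nabla_2\psi^{12}=\nabla_p(a^p\otimes\psi^{12}).$$
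So $a\wedge a'$ is a divergence, and is $L^2$-orthogonal to all parallel forms. A harmonic $(0,2)$-form $\chi$ satisfies $\nabla_p\chi^{pq}=0$, which in dimension 2 means $\nabla'\chi=0$. Its conjugate is thus a holomorphic tensor field, and is parallel by Bochner's theorem. Hence $a\wedge a'$ is orthogonal to all harmonic forms, and is exact.

(c) By the second Bianchi identity, $\bar\partial^*R$ is a multiple of the covariant derivative of the Ricci tensor, and so vanishes. Also $\bar\partial^*b=0$, since $B$ is harmonic. ∎

We now construct a solution with $\Gamma_n\in\mathcal C(\mathfrak g_n)$ for all $n\ge3$. Suppose $\Gamma_2,\dots,\Gamma_{n-1}$ have been found. Start with $\Gamma_n=h(\nabla'\Gamma_{n-1})$, which lies in $\mathcal C(\mathfrak g_n)$ by part (a) of the lemma.

The form $\Phi_n$ is then $\bar\partial$-exact. For $n=3$ this follows from Proposition 2.3.1(a). For $n\ge4$, each bracket $[\Gamma_i,\Gamma_j]$ in (1.3.1) has one of its indices at least 3, so it is exact by part (b).

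By Lemma 1.4.5, $\Phi_n$ takes values in the parallel direct summand $\mathfrak u_n$ of $\mathfrak g_n$. Hodge theory gives $\Phi_n=\bar\partial\bar\partial^*\psi$ with $\psi\in A^{0,2}(\mathfrak u_n)$. Replacing $\Gamma_n$ by $\Gamma_n-\bar\partial^*\psi$ makes $\Phi_n$ zero and keeps $\Gamma_n$ in $\mathcal C(\mathfrak g_n)$. This proves the theorem in case (ii).

**(3.3) Elliptic surfaces with $c_2=0$.** In case (iii) we have $\tau(M)=0$, so $\beta^2=0$. All fibers of the elliptic fibration have smooth reduction. Consequently $M$ has a finite étale cover $C\times E$, where $E$ is an elliptic curve and $C$ has genus at least 2; see [Be], Ch. VI, and [JLZ].

**(3.3.1) Lemma.** *$M$ has a Kähler metric which is locally the product of a hyperbolic and a flat metric.*

*Proof:* Let $M'\to M$ be a finite étale Galois cover dominating $C\times E$, with group $G$. From $E$ we get a vector field $v$ and a holomorphic 1-form $\theta$ on $M'$ with $\theta(v)=1$. The pullback of $T_C$ has no sections, so $v$ spans $H^0(M',T)$. Thus $G$ acts on $v$ by a character. After averaging, we may assume that it acts on $\theta$ by the inverse character.

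The orbits of $v$ are the fibers of the Stein factorization $M'\to C'$ of the map to $C$. So $G$ acts on $C'$, preserving its hyperbolic metric. The sum of this metric and $|\theta|^2$ descends to $M$. It is a product in the local coordinates given by a coordinate on $C'$ and a primitive of $\theta$. ∎

Take this metric, and product coordinates with $z^1$ hyperbolic and $z^2$ flat. Then $\Omega=L\oplus N$, where $L$ and $N$ are locally spanned by $y^1$ and $y^2$. The bundle $L$ has positive degree, and $N$ is unitary flat. The form $R$ is parallel, kills $y^2$, and sends $y^1$ to $r^1_{11}(y^1)^2$. Hence $[R,R]=0$, and $\Gamma=R$ solves (1.4.1) and (1.4.2).

We look for a solution of the form
$$\Gamma=R+\operatorname{ad}(w),\qquad w=\sum_{n\ge1}w_n,\quad w_n\in A^{0,1}(\Omega^{\otimes n}),\quad w_1=b .$$
It suffices to have
$$D'w=-B,\qquad \Psi:=(\bar\partial+R)w+w^2=0 .$$
The first equation reads $\delta w_n=-\nabla'w_{n-1}$ for $n\ge2$. As in Lemma 1.4.5 it can always be solved for $w_n$, uniquely up to $A^{0,1}(U_n)$. It implies $D'\Psi=\bar\partial B-Bw+wB=0$. So the lowest nonzero component of $\Psi$ takes values in some $U_n$. Write $b=b_L+b_N$ according to the splitting of $\Omega$. Both summands are harmonic.

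*Suppose $b_N=0$.* The equation $\partial B=0$ says that the coefficient of $b$ is killed by $\partial/\partial z^2$. So we can take $w_n=\frac1{n!}\nabla_1^{n-1}b_1\cdot(y^1)^n$, with values in $L^n$. Then $\Psi$ takes values in $\prod_{n\ge1}L^n$. Since $L^n\cap U_n=0$, we get $\Psi=0$.

*Suppose $b_N\neq0$.* Then $[b_N]\neq0$ in $H^1(M,N)$. We have $\Psi_1=\bar\partial b=0$. Assume $\Psi_1=\dots=\Psi_{n-1}=0$, and choose $w_n$. If the class of $\Psi_n$ in $H^2(M,U_n)$ is zero, we can change $w_n$ so that $\Psi_n=0$. This class can be computed in $H^2(M,\Omega^{\otimes n})$, where it is represented by $Rw_{n-1}+\sum_{i+j=n}w_iw_j$.

For $n=2$ we have $U_2=K$, and $Rb$ is symmetric. So the class is that of $b^2$, which vanishes because $\beta^2=0$.

Let $n\ge3$. By Lemma 1.2.1(b), $U_n$ is a sum of line bundles $L^iN^{n-i}$ with $i\ge1$. The value $i=1$ occurs once, with generator $\operatorname{ad}(y^2)^{n-1}(y^1)$. For $i\ge2$ the bundle $K\otimes(L^iN^{n-i})^{-1}$ has negative degree, so
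$$H^2(M,U_n)=H^2(M,LN^{n-1}).$$
Add to $w_{n-1}$ a $\bar\partial$-closed form $\varphi$ with values in $LN^{n-2}\subset U_{n-1}$, and choose $w_n$ anew. The earlier equations are unaffected. The class of $\Psi_n$ changes by that of $R\varphi+b\varphi+\varphi b$, whose component of degree 1 in $y^1$ is $b_N\wedge\varphi$.

It remains to see that the map $[b_N]:H^1(M,LN^{n-2})\to H^2(M,LN^{n-1})$ is onto. Its Serre dual is $[b_N]:H^0(M,N^{2-n})\to H^1(M,N^{3-n})$. This is injective, because a nonzero section of the flat bundle $N^{2-n}$ trivializes it. So a suitable $\varphi$ kills the class of $\Psi_n$.

Each $w_n$ is changed only finitely many times, so the process yields a solution. This finishes the proof of Theorem 3.1.1. ∎

## §4. Existence of thickenings.

**(4.1) Blow-ups.** In this section we describe NC-schemes by their functors of points on $\mathcal N$, as permitted by [K1], (2.2.7). Recall from [K1], (2.1), that an element of $\Lambda\in\mathcal N$ is invertible as soon as its image in $\Lambda_{ab}$ is. A principal open subset $D(g)$ represents the subfunctor on which $g$ is invertible.

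**(4.1.1) Proposition.** *If a surface $M$ has an NC-smooth thickening $X$, then so does its blow-up at any point $p$.*

*Proof:* Choose an affine neighborhood $\operatorname{Spec}A$ of $p$, with functions $x,y$ which generate the ideal of $p$ and whose differentials form a basis of $\Omega^1_A$. Let $P$ be the algebra of sections of $\mathcal O_X$ over it. Lift $x,y$ to $P$, keeping the notation. Let $P_1$ and $P_2$ be the NC-completions of
$$(P*\mathbf C[z])/(y-xz),\qquad (P*\mathbf C[w])/(x-yw),$$
where $*$ is the free product. Their abelianizations are the two standard charts of the blow-up, and their truncations are finitely generated.

We claim that $P_1$ is NC-smooth. A homomorphism $P_1\to\Lambda$ is a pair $(f,z)$, where $f:P\to\Lambda$ and $z\in\Lambda$ satisfy $f(y)=f(x)z$. Let $\Lambda'\to\Lambda$ be a central extension with kernel $I$. Choose lifts $f',z'$, and put $\epsilon=f'(y)-f'(x)z'\in I$. There is a derivation $A\to I$ with $x\mapsto0$ and $y\mapsto-\epsilon$. Adding it to $f'$ gives the required lift of $(f,z)$. The same argument applies to $P_2$.

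The open parts $D(z)\subset\operatorname{Spf}P_1$ and $D(w)\subset\operatorname{Spf}P_2$ represent the same functor, via $w=z^{-1}$. Gluing them, we obtain a thickening of the blow-up of $\operatorname{Spec}A$, with a morphism to $\operatorname{Spf}P$. The preimage of $D(x)$ lies in the first chart, and there $z=x^{-1}y$ is determined by $f$. So the morphism is an isomorphism over $D(x)$, and likewise over $D(y)$. We can therefore glue this thickening to the restriction of $X$ to $M-\{p\}$. ∎

**(4.2) Ruled surfaces.** A smooth affine curve is its own NC-smooth thickening, and NC-completed free products of NC-smooth algebras are NC-smooth ([K1], (1.4.7) and (1.4.8)). Moreover, $\mathbf P^1$ represents the functor of rank one direct summands $\ell$ of the left module $\Lambda^2$ of row vectors ([K1], (5.2.1)). The group $GL_2(\Lambda)$ acts on these summands on the right.

**(4.2.1) Proposition.** *The projectivization of a rank 2 vector bundle on a smooth curve $C$ has an NC-smooth thickening.*

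*Proof:* Let the bundle be given by a cocycle $g_{ij}\in GL_2(\mathcal O(C_i\cap C_j))$ on an affine covering $\{C_i\}$. The product $X_i$ of $C_i$ and $\mathbf P^1$ in the category of NC-schemes is an NC-smooth thickening of $C_i\times\mathbf P^1$. Its $\Lambda$-points are the pairs $(f,\ell)$, where $f:\mathcal O(C_i)\to\Lambda$ is a homomorphism. Over $C_i\cap C_j$ we glue $X_i$ to $X_j$ by
$$(f,\ell)\mapsto\big(f,\ \ell\cdot f(g_{ij})\big).$$
These maps form a cocycle because $f$ is multiplicative. ∎

**(4.3) Non-complete surfaces.** Here the obstruction groups vanish.

**(4.3.1) Proposition.** *On a surface which is not complete, every $d$-smooth thickening extends to an NC-smooth one.*

*Proof:* By [K1], (4.3.2), the obstruction to extending by one step lies in $H^2$ of a coherent sheaf. (The description of this sheaf in [K1] was amended in [Co] and [PT]; we use only its coherence.) By Lichtenbaum's theorem, in the form proved by Kleiman [Kl], $H^n$ of any coherent sheaf on an irreducible non-complete variety of dimension $n$ is zero. ∎

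**(4.4) The existence theorem.** We can now assemble the cases.

**(4.4.1) Theorem.** *Every smooth complex algebraic surface has an NC-smooth thickening.*

*Proof:* If $M$ is not complete, apply Proposition 4.3.1 with $d=0$. A complete smooth surface is projective. If it is not uniruled, then some complex multiple $\beta$ of a Kähler class satisfies $\beta^2=\tau(M)$, and Theorem 3.1.1 applies.

If $M$ is uniruled, it is an iterated blow-up of $\mathbf P^2$ or of a $\mathbf P^1$-bundle over a curve [Be]. The plane has a thickening by [K1], (5.1), and the bundle has one by Proposition 4.2.1. Proposition 4.1.1 finishes the proof. ∎

## §5. Non-uniqueness and an example.

**(5.1) Non-uniqueness.** The uniqueness half of the affine theorem does not carry over to any projective surface.

**(5.1.1) Proposition.** *Every smooth projective surface has two NC-smooth thickenings with different classes $\beta$.*

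*Proof:* Passing to the opposite sheaf of algebras reverses the order of tensors in $J^2_X$, and so replaces $\beta$ by $-\beta$. If $\tau(M)\ne0$, these classes are different by Corollary 2.1.2.

Let $\tau(M)=0$. By the Hodge index theorem, $h^{1,1}=2p_g+2\ge2$. So $H^{1,1}(M)$ contains a nonzero class of square zero, and Theorem 3.1.1 settles the non-uniruled case.

A uniruled surface with $\tau=0$ has $b_2=2$, so it is a $\mathbf P^1$-bundle over a curve $C$. In the proof of Proposition 4.2.1, multiply $g_{ij}$ by the cocycle $\lambda_{ij}$ of a line bundle of degree 1 on $C$. This composes the gluing maps with conjugation by $\lambda_{ij}$. The antisymmetric part of $\alpha_X$ changes by $\pm\operatorname{ad}(d\log\lambda_{ij})$, so $\beta$ changes by a nonzero multiple of the class of a fiber. ∎

**(5.2) The blown-up plane.** We show that Theorem 3.1.1 needs its hypothesis. Let $M$ be the blow-up of $\mathbf P^2$ at the origin of $\mathbf C^2$, and let $Z$ be the sum of the exceptional curve and the line at infinity. Then $Z^2=0=\tau(M)$. So every class on the line $\mathbf C\cdot[Z]$ satisfies the signature equation.

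**(5.2.1) Proposition.** *At most three classes on the line $\mathbf C\cdot[Z]$ are classes of NC-smooth thickenings of $M$.*

*Proof:* Let $x,y$ be the coordinates on $\mathbf C^2$. Put
$$\rho=\log(|x|^2+|y|^2),\qquad \psi(\rho)=\rho-2\log(1+e^\rho).$$
The function $e^{\psi}$ is the squared norm of the canonical section of $\mathcal O(Z)$ in a smooth metric. So $B=\partial\bar\partial\psi$ extends smoothly to $M$ and represents a nonzero multiple of $[Z]$. The Euler field $v=x\partial_x+y\partial_y$ is holomorphic on $M$ and vanishes on $Z$. We have $\iota_vB=\bar\partial\mu$, where $\mu=\psi'(\rho)$ is smooth on $M$ and decreases from $1$ to $-1$ as $\rho$ increases. Since $B^2=2\mu\mu'\,\partial\rho\wedge\bar\partial\rho\wedge\partial\bar\partial\rho$,
$$\int_M\mu B^2=\text{const}\cdot\int_{-1}^1\mu^2\,d\mu\ne0 .\tag{5.2.2}$$

Fix a Kähler metric and put $\Gamma_2=R+\lambda\operatorname{ad}(b)$ for $\lambda\in\mathbf C$. We claim that $[\Gamma_2]$ maps to zero in $H^1(M,\mathfrak g_2(Z))$. For $[b]$ this holds because $\mathcal O(Z)$ has a connection with logarithmic poles along $Z$. For $[R]$, the obstruction to a torsion-free holomorphic connection, it holds because the standard flat connection on $\mathbf C^2$ has only simple poles along $Z$. Indeed, in the chart $(x,z=y/x)$,
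$$\nabla dx=0,\qquad \nabla dz=-(dx\otimes dz+dz\otimes dx)/x,$$
and in the chart $(u=1/x,z)$,
$$\nabla du=2\,du\otimes du/u,\qquad \nabla dz=(du\otimes dz+dz\otimes du)/u .$$
The other charts are symmetric to these.

The equivariant map $V\otimes\Lambda^2V\to\mathfrak g_4$, $y^p\otimes\omega\mapsto\operatorname{ad}[y^p,\omega]$, is injective. Choose an equivariant left inverse. Composing it with contraction by $v$ gives a bundle map $q:\mathfrak g_4\to K$. As $v$ vanishes on $Z$, this map extends to $\mathfrak g_4(Z)$.

By Proposition 2.3.1(a), the equation $\bar\partial\Gamma_3+\frac12[\Gamma_2,\Gamma_2]=0$ has a solution for every $\lambda$. Put
$$o(\lambda)=\int_Mq\big([\Gamma_2,\Gamma_3]\big).$$
Two solutions differ by a $\bar\partial$-closed form, so the claim above shows that $o(\lambda)$ does not depend on $\Gamma_3$. If a thickening $X$ has $\alpha_X=[\Gamma_2]$, then $J^4_X$ provides a $\Gamma_3$ for which $[\Gamma_2,\Gamma_3]=-\bar\partial\Gamma_4$. Hence $o(\lambda)=0$.

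The form $\frac12[\Gamma_2,\Gamma_2]$ is a quadratic polynomial in $\lambda$ with exact coefficients, and its leading coefficient is $\operatorname{ad}(b^2)$. Since $\int B^2=0$, we can write $b^2=-\bar\partial\varphi$ with $\varphi\in A^{0,1}(U_2)=A^{0,1}(K)$. So we may take $\Gamma_3$ quadratic in $\lambda$, with leading coefficient $\operatorname{ad}(\varphi)$. Then $o(\lambda)$ is a polynomial of degree at most 3, and the coefficient of $\lambda^3$ is
$$\int_Mq\big(\operatorname{ad}(b\varphi+\varphi b)\big)=\int_M\bar\partial\mu\wedge\varphi=\int_M\mu\,b^2 .$$
This is a nonzero multiple of (5.2.2). Thus $o$ has at most three roots. ∎
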